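\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{Hellinger and total variation bounds for L\'evy driven SDEs through a single jump}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent
\textbf{Abstract.} We give a short proof of Cl\'ement's rates of convergence in total variation for the discretized path of a stochastic equation with locally stable noise. On each time step we select one jump and condition on all the others. The Hellinger distance is then controlled by a change of variables on the real line and two applications of the It\^o isometry. Malliavin calculus is not used. For a non constant scale coefficient, the argument also removes the loss $n^{\varepsilon}$ when the jump activity index is less than one, and reduces it to $\sqrt{\log n}$ when the index equals one.

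\noindent
\textbf{MSC 2020}. 60H10, 60G51, 60B10, 60G55.

\noindent
\textbf{Key words}: total variation, Hellinger distance, locally stable process, Euler scheme, Mecke equation.
\end{quote}

\section{Introduction}

Let $L$ be a symmetric pure jump L\'evy process whose small jumps resemble those of a stable process of index $\alpha\in(0,2)$, and let $X$ solve
\begin{equation}\label{E:SDE}
X_t=x_0+\int_0^t b(X_s)\,ds+\int_0^t a(X_{s-})\,dL_s,\qquad t\in[0,1].
\end{equation}
The Euler scheme for such equations has been studied from several angles: see Protter and Talay \cite{PT} for the weak error, Jacod \cite{Jacod} for the error process, and Konakov and Menozzi \cite{KM} for densities. Approximations of the law in small time, in total variation, are given by Cl\'ement and Gloter \cite{CG} and by Kulik \cite{Kulik}. Cl\'ement \cite{Cl} obtained rates in total variation for the whole vector of high-frequency observations. Her theorems are the subject of this paper.

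Put $h=1/n$ and $t_i=ih$, and let $\xi_t(x)=x+\int_0^t b(\xi_s(x))\,ds$. The two schemes of \cite{Cl} start from $x_0$ and are given on the grid by
\begin{align}
\overline X_{t_{i+1}}&=\xi_h(\overline X_{t_i})+a(\overline X_{t_i})(L_{t_{i+1}}-L_{t_i}),\label{E:flow}\\
\tilde X_{t_{i+1}}&=\tilde X_{t_i}+h\,b(\tilde X_{t_i})+a(\tilde X_{t_i})(L_{t_{i+1}}-L_{t_i}).\label{E:Euler}
\end{align}
The second one is the Euler scheme. We want to bound
$$
\overline d_n=d_{TV}\big((X_{t_i})_{i\le n},(\overline X_{t_i})_{i\le n}\big),\qquad
\tilde d_n=d_{TV}\big((X_{t_i})_{i\le n},(\tilde X_{t_i})_{i\le n}\big).
$$
We prove all the pathwise bounds of \cite[Theorems 4.1 and 4.2]{Cl} and the local bounds of \cite[Theorems 3.1 and 3.2]{Cl}, under slightly weaker assumptions. Some of them improve. For non constant $a$, the bound $n^{-1/2+\varepsilon}$ on $\overline d_n$ becomes $n^{-1/2}$ if $\alpha<1$ and $(\log n/n)^{1/2}$ if $\alpha=1$. For constant $a$ and stable noise we get $n^{-1/2}$ for every $\alpha$, where \cite{Cl} needs $\alpha\ge2/7$.

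The passage from one step to the whole path, by tensorisation and truncation, is taken from \cite{Cl} and is reproved below. The difficulty lies in the Hellinger distance after one step. In \cite{Cl} it is bounded through a Malliavin weight, which requires a system of auxiliary equations, negative moments of the Malliavin variance, and compensations between jumps. We argue as follows instead. Each jump $z$ receives a random score between $|z|$ and $2|z|$, and we select the jump with the highest score $w$. Given $w$, this jump has a regular density at scale $w$. It is independent of the others, which form a martingale with jumps at most $w$. Once the others are frozen, the solution and the scheme are two increasing functions of one real variable, and it suffices to compare their values at $0$ and their first derivatives. The random scores are needed because the largest jump itself has a discontinuous conditional density given the others.

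Varying one jump while freezing the rest is a classical idea. It belongs to the stratification method of Davydov, Lifshits and Smorodina \cite{DLS}, was used by Nourdin and Simon \cite{NS} to prove absolute continuity for equations with drift, and underlies the lent particle method \cite{BD}. Cheng \cite{Cheng} uses it for density bounds on the event that there is one large jump. Ordering jumps by random marks is familiar from series representations \cite{Ros}, and extracting a regular piece of the jump law recalls the splitting method, as in \cite{BQ}. For the driving process alone, a total variation bound without Malliavin calculus appears in \cite{BC}. What we add is a selection rule that makes the one-jump argument precise enough, in Hellinger distance, to be summed over $n$ steps.

Section \ref{S:Not} contains the assumptions and the tensorisation inequality. The local estimates are stated in Section \ref{S:H}, and the pathwise theorems are deduced from them in Section \ref{S:TV}. Section \ref{S:jump} proves the local estimates.

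\section{Preliminary results and notation}\label{S:Not}

For finite measures $P,Q$ with densities $p,q$, set $H^2(P,Q)=\int(\sqrt p-\sqrt q)^2$. This quantity is unchanged when the same bimeasurable bijection is applied to both measures. For probability measures, $d_{TV}\le H\le\sqrt2$. By the Cauchy--Schwarz inequality, mixtures with finite total mass satisfy
\begin{equation}\label{E:conv}
H^2\Big(\int P_\omega\,\Pi(d\omega),\int Q_\omega\,\Pi(d\omega)\Big)\le\int H^2(P_\omega,Q_\omega)\,\Pi(d\omega)
\end{equation}
for any $\sigma$-finite $\Pi$. For transition densities $p,q$ we write $H_x(p,q)=H(p(x,\cdot),q(x,\cdot))$.

\begin{prop}[{\cite[Proposition 2.1]{Cl}}]\label{P:tenso}
If the Markov chains $U$ and $V$ start from the same point and have transition densities $p$ and $q$, then
$$
H^2\big((U_i)_{i\le n},(V_i)_{i\le n}\big)\le\frac12\sum_{i=0}^{n-1}\big(\E H^2_{U_i}(p,q)+\E H^2_{V_i}(p,q)\big).
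$$
\end{prop}

\begin{proof}
Let $p_i,q_i$ be the joint densities of the first $i$ steps. Put $S_i=\int\sqrt{p_iq_i}$ and $S_0=1$. Integrating out the last variable gives
$$
2(S_i-S_{i+1})=\int H^2_{x_i}(p,q)\sqrt{p_iq_i}\le\frac12\int H^2_{x_i}(p,q)\,(p_i+q_i).
$$
Sum over $i$ and note that the distance to be bounded is $2(1-S_n)$.
\end{proof}

The following condition on the coefficients is in force throughout.

\medskip
{\bf HR}: $a$ and $b$ are $\mathcal C^2$, the constants $\kappa=\|a'\|_\infty$ and $\lambda=\|b'\|_\infty$ are finite, and $a\ge\underline a>0$.
\medskip

We set $\beta(x)=|b(x)|/a(x)$. The process $L$ has triplet $(0,0,F)$, where
$$
F(dz)=g(z)|z|^{-1-\alpha}\,dz
$$
and $g$ is continuous, even, non negative and bounded, with $g(0)=c_0>0$. We fix $r\in(0,1]$ such that $g\ge c_0/2$ on $[-r,r]$. We use one of two further assumptions.

\medskip
{\bf A0}: $g$ is differentiable away from $0$ and $g'/g$ is bounded.

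{\bf A1}: $\kappa>0$, $g$ vanishes outside $\{|z|\le1/(2\kappa)\}$, $g$ has a bounded derivative on $\{0<|z|\le1/(2\kappa)\}$, and $\int_{\{g>0\}}g'^2/g<\infty$.
\medskip

These are the assumptions of \cite{Cl}, except that there $a,b$ are $\mathcal C^3$ with bounded derivatives and {\bf A1} requires $\int|g'/g|^pg<\infty$ for all $p\geq 1$. Both imply the next condition, in which $\gamma=\sqrt g$.

\medskip
{\bf G}: $\gamma$ is locally absolutely continuous on $(0,\infty)$, and $\Gamma(w)=\frac1w\int_{w/2}^w\gamma'(z)^2\,dz$ is bounded on $(0,\infty)$.
\medskip

Indeed, under {\bf A0} we have $\gamma'^2\le Cg$. Under {\bf A1}, $g$ is Lipschitz, and letting $\varepsilon\to0$ in $\sqrt{g+\varepsilon}$ shows that $\gamma$ is absolutely continuous with $\gamma'\in L^2$. Moreover $\gamma'$ is bounded near $0$.

In Sections \ref{S:H} and \ref{S:jump}, $C$ denotes a constant independent of $n$ and $x$ which grows at most polynomially in $\lambda$, $1/\alpha$ and $1/(2-\alpha)$. It also depends on $g$. In Theorems \ref{T:H0} and \ref{T:H1} it does so only through $c_0$, $r$, $\|g\|_\infty$, $\sup\Gamma$ and, under {\bf A1}, the radius $R$ of the support of $g$. Under {\bf A1} we have $\kappa\le1/(2r)$, so $\kappa$ brings no further dependence.

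\section{Estimates for the local Hellinger distance}\label{S:H}

Let $p,\overline p,\tilde p$ be the transition densities over one step of \eqref{E:SDE}, \eqref{E:flow} and \eqref{E:Euler}. Their existence is a by-product of Section \ref{S:red}. We begin with additive noise, for which no truncation of the jumps is needed.

\begin{thm}\label{T:H0}
Assume {\bf HR} with $a$ constant, and {\bf G}. Let $\I(g)=\int_0^\infty z^{1-\alpha}\gamma'(z)^2\,dz$.

(i) For every $\alpha\in(0,2)$,
$$
H_x^2(p,\overline p)\le\frac C{n^2}\Big(1+\frac{\I(g)}n\Big).
$$

(ii) For $\alpha>1/2$,
$$
H_x^2(p,\tilde p)\le\frac C{n^2}\Big(1+\frac{\I(g)}n\Big)+\frac{C\beta(x)^2}{n^{4-2/\alpha}}.
$$
\end{thm}

\begin{rem}\label{R:K}
Theorem 3.1 of \cite{Cl} assumes {\bf A0} and concerns the truncated function $g_K(z)=g(z)\tau(z/K)$, for $K$ bounded away from $0$. Here $\tau:\R\to[0,1]$ is even and $\mathcal C^1$, equals $1$ on $[-1/2,1/2]$, vanishes outside $[-1,1]$, and satisfies $\int\tau'^2/\tau<\infty$. The squared derivative of $\sqrt{\tau(\cdot/K)}$ is supported in $\{K/2\le|z|\le K\}$ and has integral at most $C/K$. Hence $g_K$ satisfies {\bf G} uniformly in $K$, and
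$$
\I(g_K)\le C\int_0^Kz^{1-\alpha}\gamma'(z)^2\,dz+CK^{-\alpha}.
$$
Since $\gamma'^2\le Cg$, this is at most $CK^{2-\alpha}$. It is at most $C$ if $\int|z|g(z)\,dz<\infty$ or if $g$ is constant. Thus Theorem \ref{T:H0} contains every case of that theorem.
\end{rem}

For a general scale coefficient, set
$$
\ell_n=\min\Big(\frac1{|\alpha-1|},\,1+\log n\Big),\qquad \rho_n=\frac{\ell_n}{n^{2/\max(\alpha,1)}},
$$
with $1/0=\infty$. Note that $\ell_n\ge1$ and $\rho_n\ge n^{-2}$.

\begin{thm}\label{T:H1}
Assume {\bf HR} and {\bf A1}.

(i) For every $\alpha\in(0,2)$,
$$
H_x^2(p,\overline p)\le C\Big(\rho_n+\frac{\beta(x)^2}{n^2}\Big).
$$

(ii) For $\alpha>1/2$,
$$
H_x^2(p,\tilde p)\le C\Big(\rho_n+\frac{\beta(x)^2}{n^2}+\frac{\beta(x)^2}{n^{4-2/\alpha}}\Big).
$$
\end{thm}

\begin{rem}\label{R:l}
We have $\beta(x)\le(|b(0)|+\lambda|x|)/\underline a$. Also $\ell_n\le1+n^\varepsilon/\varepsilon$ for all $\varepsilon>0$, and $\ell_n\le1/|\alpha-1|$. This gives Theorem 3.2 of \cite{Cl}. The factor $1/|\alpha-1|$ is the counterpart of a dependence left implicit there: for $\alpha\ne1$ the pure power rates are obtained by choosing a H\"older exponent according to the distance from $\alpha$ to $1$.
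\end{rem}

Both theorems are proved in Section \ref{S:jump}.

\section{Total variation distance: rate of convergence}\label{S:TV}

In this section $C$ may in addition grow exponentially in $\lambda$ and polynomially in $|x_0|$, $|b(0)|$, $a(0)$ and $1/\underline a$.

\subsection{Pathwise total variation}

We need one moment bound. Suppose that $\sigma^2=\int z^2F(dz)$ is finite. Then
\begin{equation}\label{E:mom}
\max_{i\le n}\E\big[\beta(X_{t_i})^2+\beta(\overline X_{t_i})^2+\beta(\tilde X_{t_i})^2\big]\le C(1+\sigma^2)e^{2\kappa^2\sigma^2}.
\end{equation}
To see this, put $k_0=1+2\lambda+2\kappa^2\sigma^2$ and $k_1=2b(0)^2+2\sigma^2a(0)^2$. It\^o's formula gives $\frac d{dt}\E X_t^2\le k_0\E X_t^2+k_1$. One step of either scheme from $x$ has variance $h\sigma^2a(x)^2$ and a mean bounded in modulus by $e^{\lambda h}(|x|+h|b(0)|)$. Its second moment is therefore at most $e^{k_0h}(x^2+k_1h)$. So all three second moments are at most $e^{k_0}(x_0^2+k_1)$ on the grid, and \eqref{E:mom} follows.

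\begin{thm}\label{T:TV0}
Assume {\bf HR} with $a$ constant, and {\bf A0}.

(i) For every $\alpha\in(0,2)$,
$$
\overline d_n\le C\max\big(n^{-1/2},\,n^{-2\alpha/(\alpha+2)}\big).
$$
If $\int|z|g(z)\,dz<\infty$, or in the stable case $g=c_0$, then $\overline d_n\le Cn^{-1/2}$.

(ii) For $\alpha>2/3$,
$$
\tilde d_n\le C\max\big(n^{-1/2},\,n^{-(3\alpha-2)/(\alpha+2)}\big).
$$
If $\int|z|g(z)\,dz<\infty$, then $\tilde d_n\le C\max(n^{-1/2},n^{1/\alpha-3/2})$.
\end{thm}

\begin{proof}
If $\int|z|g(z)\,dz<\infty$, both $\I(g)$ and $\sigma^2$ are at most $C$. If $g$ is constant, $\I(g)=0$. The claims for these cases follow at once from Proposition \ref{P:tenso}, Theorem \ref{T:H0} and, for (ii), from \eqref{E:mom}.

In general, replace $g$ by $g_K$ with $K\ge1$. Then $\I(g_K)$ and $\sigma^2$ are at most $CK^{2-\alpha}$. The discarded jumps form an independent compound Poisson process with rate at most $CK^{-\alpha}$. So the truncation changes the law of each path by at most $CK^{-\alpha}$ in total variation. The same three results now give
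\begin{align*}
\overline d_n&\le C\big(n^{-1/2}+K^{1-\alpha/2}n^{-1}+K^{-\alpha}\big),\\
\tilde d_n&\le C\big(n^{-1/2}+K^{1-\alpha/2}n^{1/\alpha-3/2}+K^{-\alpha}\big),
\end{align*}
where the second line uses $n^{-1}\le n^{1/\alpha-3/2}$. Take $K^{1+\alpha/2}=n$ in the first line and $K^{1+\alpha/2}=n^{3/2-1/\alpha}$ in the second.
\end{proof}

\begin{thm}\label{T:TV1}
Assume {\bf HR} and {\bf A1}.

(i) We have
$$
\overline d_n\le C\sqrt{\ell_n}\times
\begin{cases}
n^{-(1/\alpha-1/2)}&\text{if }\alpha>1,\\
n^{-1/2}&\text{if }\alpha\le1.
\end{cases}
$$

(ii) For $\alpha\ge1$ the same bound holds for $\tilde d_n$. For $2/3<\alpha<1$,
$$
\tilde d_n\le C\big(\sqrt{\ell_n}\,n^{-1/2}+n^{-(3/2-1/\alpha)}\big).
$$
\end{thm}

By the bounds on $\ell_n$ in Remark \ref{R:l}, this contains Theorem 4.2 of \cite{Cl}.

\begin{proof}
Here $\sigma^2\le C$ and $2\kappa^2\sigma^2\le k/(2-\alpha)$, with $k$ depending only on $g$. Proposition \ref{P:tenso}, Theorem \ref{T:H1} and \eqref{E:mom} yield
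$$
\overline d_n^{\,2}\le Cn\rho_n+Ce^{k/(2-\alpha)}n^{-1},\qquad
\tilde d_n^{\,2}\le Cn\rho_n+Ce^{k/(2-\alpha)}\big(n^{-1}+n^{2/\alpha-3}\big).
$$
Since $n^{-1}\le n\rho_n$, these are the announced rates.

It remains to see that the constant can be taken polynomial in $1/(2-\alpha)$, which only matters for $\alpha>3/2$. If $e^{k/(2-\alpha)}\le n^{2/3}$, the terms containing the exponential are at most $Cn^{-1/3}\le Cn\rho_n$. Otherwise $(2-\alpha)\log n<3k/2$. Then $n\rho_n\ge n^{1-2/\alpha}\ge e^{-k}$, and the result holds because $d_{TV}\le1$.
\end{proof}

\subsection{Local total variation}

For a single step, only the small jumps need to be regular. Suppose that $F$ is symmetric and coincides near $0$ with a measure satisfying {\bf A0}. Fix $K$ so small that this holds on $[-K,K]$ and that $2\kappa K\le1$. Then $\I(g_K)$ is finite, and $g_K$ satisfies {\bf A1} if $\kappa>0$. The jumps discarded in passing from $F$ to $g_K(z)|z|^{-1-\alpha}dz$ occur in $[0,h]$ with probability $O(1/n)$. Hence the total variation distance after one step is at most $O(1/n)$ plus the square root of the corresponding bound in Theorem \ref{T:H0} or \ref{T:H1}, applied to $g_K$. This recovers Propositions 4.1 and 4.2 of \cite{Cl}.

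\section{Local Hellinger distance and the leading jump}\label{S:jump}

We work on $[0,h]$ with a fixed starting point $x$, under the assumptions of Theorem \ref{T:H0} or Theorem \ref{T:H1}. In both cases $\kappa|z|\le1/2$ on the support of $F$. The two schemes are treated together. One step is $m+a(x)L_h$, with transition density $q$, where
$$
(m,q,\iota)=(\xi_h(x),\overline p,0)\quad\text{or}\quad(m,q,\iota)=(x+hb(x),\tilde p,1).
$$
We write $\beta=\beta(x)$, and $f_\#\nu$ for the image of a measure $\nu$ under a map $f$.

We use three standard results.
\begin{itemize}
\item The Mecke equation \cite[Theorem 4.1]{LP}: if $N$ is a Poisson measure with $\sigma$-finite intensity $\Lambda$ and $G\ge0$ is measurable, then $\E\int G(y,N-\delta_y)N(dy)=\int\E G(y,N)\Lambda(dy)$.
\item The solution of an equation with Lipschitz coefficients is almost surely a measurable function of the driving path, and one function serves for all semimartingale drivers \cite{Kar}.
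\item If moreover the coefficients have locally Lipschitz derivatives, the solution has a version which is $\mathcal C^1$ in the initial point. For each initial point, the derivative solves the linearised equation \cite[Theorem V.39]{Protter}.
\end{itemize}

\subsection{Selection of a jump}

Fix a Lipschitz function $\chi\ge0$, vanishing outside $[1/2,1]$, such that $\int\chi(y)^2\,dy/y=1$. For $w>0$ put
$$
u_w(z)=\frac{\gamma(z)}{|z|^{(1+\alpha)/2}}\,\frac{\chi(|z|/w)}{\sqrt w},\qquad \nu_w(dz)=u_w(z)^2\,dz.
$$
Then $\nu_w$ is symmetric, it is carried by $\{w/2\le|z|\le w\}$, and $\int_0^\infty\nu_w\,dw=F$. We may therefore build $L$ from a Poisson measure $N$ of points $(t,z,w)$ with intensity $dt\,\nu_w(dz)\,dw$. We call $w$ the score of the jump $z$.

Let $L^w$ be the L\'evy process made of the jumps with score less than $w$. By symmetry there is no compensating drift: both $L$ and $L^w$ are the limits of the sums of their jumps of modulus greater than $\varepsilon$. The process $L^w$ is a martingale with jumps at most $w$ in modulus, and
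\begin{equation}\label{E:v}
v=v(w):=\E(L_h^w)^2\le h\int_{|z|\le w}z^2F(dz)\le Chw^{2-\alpha}.
\end{equation}
Scores above $w$ occur at rate $M(w)=\int_w^\infty\nu_y(\R)\,dy$, and $F(|z|>w)\le M(w)\le F(|z|>w/2)$.

\begin{lem}\label{L:select}
For every measurable function $\Psi\ge0$ of a path on $[0,h]$,
$$
\E\Psi(L)=\int_0^\infty dw\int_0^hdt\;e^{-hM(w)}\int\nu_w(dz)\;\E\Psi\big(L^w+z1_{[t,h]}\big).
$$
\end{lem}

\begin{proof}
The scores are distinct, $M(w)$ is finite and $M(0+)=\infty$. So exactly one point of $N$ has the highest score. Write $\Psi(L)$ as the sum, over the points $(t,z,w)$ of $N$, of $\Psi(L)$ times the indicator that no other point has score at least $w$. Apply the Mecke equation. The event that $N$ has no score at least $w$ has probability $e^{-hM(w)}$ and is independent of $L^w$, and on this event $L=L^w$.
\end{proof}

\subsection{Reduction to a change of variables}\label{S:red}

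Fix $t\in(0,h)$ and $w>0$. Let $Y$ solve \eqref{E:SDE} with driver $L^w$ and $Y_0=x$. Let $\Phi_s(y)$, $t\le s\le h$, solve the same equation started from $y$ at time $t$. The flow $\Phi$ is independent of $Y_t$, and $J_s=\Phi_s'(y)$ satisfies
\begin{equation}\label{E:J}
J_s=1+\int_t^sb'(\Phi_{s'}(y))J_{s'}\,ds'+\int_t^sa'(\Phi_{s'-}(y))J_{s'-}\,dL^w_{s'}.
\end{equation}
Thus $J$ is the stochastic exponential of a process with jumps at least $-1/2$, so it is positive. By Fubini's theorem, almost surely $\Phi_h'>0$ almost everywhere.

Almost surely $L^w$ does not jump at $t$. So with the driver $L^w+z1_{[t,h]}$, the solution at time $h$ is $\Phi_h(Y_t+a(Y_t)z)$, while the scheme gives $T(z):=m+a(x)(L_h^w+z)$. Define
$$
\theta(z)=T^{-1}\big(\Phi_h(Y_t+a(Y_t)z)\big),\qquad\delta(z)=\theta(z)-z.
$$
Then $\theta$ is $\mathcal C^1$, $\theta'>0$ almost everywhere, and
\begin{equation}\label{E:delta}
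\delta(0)=\frac{Y_h-m-a(x)L_h^w}{a(x)},\qquad
\delta'(z)=\frac{a(Y_t)}{a(x)}\,\Phi_h'\big(Y_t+a(Y_t)z\big)-1.
\end{equation}
By Lemma \ref{L:select}, the laws of $X_h$ and of the scheme are mixtures of $T_\#\theta_\#\nu_w$ and of $T_\#\nu_w$, with the same mixing measure. In particular they have densities. Since $T$ is a bijection, \eqref{E:conv} gives
\begin{equation}\label{E:mix}
H_x^2(p,q)\le\int_0^\infty dw\int_0^hdt\;e^{-hM(w)}\,\E H^2(\theta_\#\nu_w,\nu_w).
\end{equation}
The integrand is handled by a deterministic inequality. It is a variant of the usual bound on the Hellinger distance between translates by the Fisher information.

\begin{lem}\label{L:change}
Let $u\ge0$ be absolutely continuous on $\R$ and vanish outside $[-w,w]$, with $u'\in L^2$, and let $\nu(dz)=u(z)^2dz$. If $\theta(z)=z+\delta(z)$ is $\mathcal C^1$ with $\theta'>0$ almost everywhere, then
$$
H^2(\theta_\#\nu,\nu)\le10\,\|u'\|_2^2\Big(\delta(0)^2+w\int_{-w}^w\delta'(z)^2\,dz\Big).
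$$
\end{lem}

\begin{proof}
Redefine $\delta$ to be constant on each side of $[-w,w]$, keeping it continuous. This does not change $\theta_\#\nu$, and makes $\theta$ an increasing bijection of $\R$. Put $d=\|\delta\|_\infty\le|\delta(0)|+\sqrt w\,\|\delta'\|_2$. The measure $(\theta^{-1})_\#\nu$ has density $(u\circ\theta)^2\theta'$. Hence
$$
H(\theta_\#\nu,\nu)=\big\|u-(u\circ\theta)\sqrt{\theta'}\big\|_2
\le\big\|u(1-\sqrt{\theta'})\big\|_2+\big\|(u-u\circ\theta)\sqrt{\theta'}\big\|_2.
$$
We have $|1-\sqrt{\theta'}|\le|\delta'|$ and $\|u\|_\infty^2\le w\|u'\|_2^2$. So the square of the first term is at most $w\|u'\|_2^2\|\delta'\|_2^2$. In the second term substitute $y=\theta(z)$. Since $|\theta^{-1}(y)-y|\le d$, its square is
$$
\int\big(u(\theta^{-1}(y))-u(y)\big)^2dy\le d\int\!\!\int_{y-d}^{y+d}u'(z)^2\,dz\,dy=2d^2\|u'\|_2^2.
$$
Combining the two bounds proves the lemma.
\end{proof}

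\subsection{Estimates for $\delta(0)$ and $\delta'$}

From now on we assume that
\begin{equation}\label{E:small}
\lambda h\le1/4\quad\text{and}\quad\kappa\sqrt{v(w)}\le1/4\ \text{ for all }w.
\end{equation}
This costs nothing. If $\kappa>0$, then $\kappa^2v\le h\kappa^2\int z^2F(dz)\le Ch$. So in all cases \eqref{E:small} holds for $h\le1/C$. For larger $h$, both theorems follow from $H^2\le2$.

\begin{lem}\label{L:mom}
Let $\eta=\lambda h+\kappa\sqrt v+\kappa h\beta$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb P)$. For every $z$,
$$
\|\delta(0)\|\le5\sqrt v\,\eta+2\iota\lambda h^2\beta,\qquad\|\delta'(z)\|\le8\eta.
$$
\end{lem}

\begin{proof}
Write $\xi_s=\xi_s(x)$. Since $\lambda h\le1/4$, we have $\sup_{s\le h}|\xi_s-x|\le2h|b(x)|$, and therefore $|\xi_h-m|\le2\iota\lambda h^2|b(x)|$. Set
$$
D=\sup_{s\le h}\frac{\|Y_s-\xi_s\|}{a(x)},\qquad A=\sup_{s\le h}\frac{\|a(Y_s)-a(x)\|}{a(x)}\le\kappa(D+2h\beta).
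$$
These are finite, because the coefficients are Lipschitz and $L^w$ is square integrable. We have
$$
Y_s-\xi_s-a(x)L^w_s=\int_0^s\big(b(Y_{s'})-b(\xi_{s'})\big)ds'+\int_0^s\big(a(Y_{s'-})-a(x)\big)dL^w_{s'},
$$
so the It\^o isometry gives
\begin{equation}\label{E:err}
\|Y_s-\xi_s-a(x)L^w_s\|\le a(x)\big(\lambda hD+\sqrt v\,A\big).
\end{equation}
With \eqref{E:small} this implies $D\le\sqrt v+D/2+2\kappa\sqrt v\,h\beta$, that is $D\le2\sqrt v\,(1+2\kappa h\beta)$. Using \eqref{E:small} again,
$$
\lambda hD\le2\sqrt v\,\eta,\qquad A\le\kappa(2\sqrt v+3h\beta)\le3\eta.
$$
Inserting these bounds in \eqref{E:err} with $s=h$ proves the first claim.

In the same way, \eqref{E:J} shows that the finite number $B=\sup_{t\le s\le h}\|J_s-1\|$ satisfies $B\le(\lambda h+\kappa\sqrt v)(1+B)$. Hence $B\le\min(1,2\eta)$, whatever the initial point $y$. By \eqref{E:delta},
$$
\delta'(z)=\Big(\frac{a(Y_t)}{a(x)}-1\Big)J_h+(J_h-1),\qquad y=Y_t+a(Y_t)z.
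$$
Conditioning on $Y_t$ gives $\|\delta'(z)\|\le2A+2\eta\le8\eta$.
\end{proof}

\subsection{Proof of Theorems \ref{T:H0} and \ref{T:H1}}

Inequality \eqref{E:mix} and Lemmas \ref{L:change} and \ref{L:mom} give
\begin{equation}\label{E:master}
H_x^2(p,q)\le C\int_0^\infty he^{-hM(w)}\,\|u_w'\|_2^2\,\big[(v+w^2)\eta^2+\iota h^4\beta^2\big]\,dw.
\end{equation}
It remains to evaluate this integral. Put $\zeta=hw^{-\alpha}$. We bound the three factors in turn.

First, for $w\le r/2$ we have $M(w)\ge F(w<|z|<2w)\ge c_0w^{-\alpha}/8$, while for $w>r/2$ we have $\zeta\le4/r^2$. So $e^{-hM(w)}\le Ce^{-2c\zeta}$ for all $w$, with $c=c_0/16$.

Second, $u_w(z)=w^{-1-\alpha/2}\gamma(z)\psi(|z|/w)$, where $\psi(y)=y^{-(1+\alpha)/2}\chi(y)$ is Lipschitz and supported in $[1/2,1]$. So
$$
\|u_w'\|_2^2\le Cw^{-3-\alpha}\big(1+w^2\Gamma(w)\big).
$$

Third, $v\le C\zeta w^2$ by \eqref{E:v}. So
$$
(v+w^2)\eta^2\le C(1+\zeta)w^2\big[h^2(1+\kappa^2\beta^2)+\kappa^2\zeta w^2\big].
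$$

We absorb $1+\zeta$ in the exponential and set $\pi(dw)=\zeta e^{-c\zeta}\,dw/w$, a measure of total mass $1/(c\alpha)$. Then \eqref{E:master} becomes
\begin{equation}\label{E:final}
H_x^2(p,q)\le C\int_{\{w:\,\nu_w\ne0\}}\big(1+w^2\Gamma(w)\big)\Big[h^2(1+\kappa^2\beta^2)+\kappa^2\zeta w^2+\iota\frac{h^4\beta^2}{w^2}\Big]\pi(dw).
\end{equation}

\medskip\noindent
{\it The Euler term.} For $\alpha>1/2$,
$$
\int w^{-2}\,\pi(dw)=\frac{h^{-2/\alpha}}\alpha\int_0^\infty\zeta^{2/\alpha}e^{-c\zeta}\,d\zeta\le Ch^{-2/\alpha}.
$$
Since $\Gamma$ is bounded, the term with $\iota$ contributes at most $C\iota\beta^2h^{4-2/\alpha}$. This is the extra term in part (ii) of both theorems.

\medskip\noindent
{\it The case $a$ constant.} Here $\kappa=0$. By Fubini's theorem,
$$
\int w^2\Gamma(w)\,\pi(dw)\le h\int_0^\infty\gamma'(z)^2\int_z^{2z}w^{-\alpha}\,dw\,dz\le h\,\I(g).
$$
The rest of \eqref{E:final} is thus at most $Ch^2(1+h\I(g))$. This proves Theorem \ref{T:H0}.

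\medskip\noindent
{\it The case {\bf A1}.} Here $\nu_w=0$ for $w>2R$, so $1+w^2\Gamma(w)\le C$ on the domain of integration. The rest of \eqref{E:final} is at most
$$
Ch^2(1+\beta^2)+C\int_0^{2R}w\,\zeta^2e^{-c\zeta}\,dw.
$$
On $\{w\le h^{1/\alpha}\}$ we use $\zeta^2e^{-c\zeta}\le C$, and this part of the integral is at most $Ch^{2/\alpha}$. On $\{w\ge1\}$ we use $\zeta\le h$, which gives at most $Ch^2$. The remaining part is at most
$$
h^2\int_{h^{1/\alpha}}^1w^{1-2\alpha}\,dw\le\max(h^2,h^{2/\alpha})\,\min\Big(\frac1{2|\alpha-1|},\frac{\log n}\alpha\Big)\le C\rho_n.
$$
This proves Theorem \ref{T:H1}. \qed

\begin{thebibliography}{99}

\bibitem{BQ} V. Bally and Y. Qin. Total variation distance between a jump-equation and its Gaussian approximation. arXiv:2109.11208.

\bibitem{BC} E. Bayraktar and E. Cl\'ement. Efficient estimation of jump parameters for stochastic differential equations driven by L\'evy processes. arXiv:2509.04920.

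\bibitem{BD} N. Bouleau and L. Denis. \emph{Dirichlet Forms Methods for Poisson Point Measures and L\'evy Processes}. Springer, 2015.

\bibitem{Cheng} Y. Cheng. Debiased parametric inference for regime-switching jump diffusions with infinite variation jumps. arXiv:2606.31057.

\bibitem{Cl} E. Cl\'ement. Hellinger and total variation distance in approximating L\'evy driven SDEs. \emph{Ann. Appl. Probab.} 33 (2023), 2176--2209. Statements are numbered as in arXiv:2103.09648.

\bibitem{CG} E. Cl\'ement and A. Gloter. Estimating functions for SDE driven by stable L\'evy processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 1316--1348.

\bibitem{DLS} Yu. A. Davydov, M. A. Lifshits and N. V. Smorodina. \emph{Local Properties of Distributions of Stochastic Functionals}. American Mathematical Society, 1998.

\bibitem{Jacod} J. Jacod. The Euler scheme for L\'evy driven stochastic differential equations: limit theorems. \emph{Ann. Probab.} 32 (2004), 1830--1872.

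\bibitem{Kar} R. L. Karandikar. On pathwise stochastic integration. \emph{Stochastic Process. Appl.} 57 (1995), 11--18.

\bibitem{KM} V. Konakov and S. Menozzi. Weak error for stable driven SDEs: expansion of the densities. arXiv:0810.3224.

\bibitem{Kulik} A. Kulik. Approximation in law of locally $\alpha$-stable L\'evy-type processes by non-linear regressions. arXiv:1808.06779.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{NS} I. Nourdin and T. Simon. On the absolute continuity of L\'evy processes with drift. \emph{Ann. Probab.} 34 (2006), 1035--1051.

\bibitem{Protter} P. Protter. \emph{Stochastic Integration and Differential Equations}, second edition. Springer, 2004.

\bibitem{PT} P. Protter and D. Talay. The Euler scheme for L\'evy driven stochastic differential equations. \emph{Ann. Probab.} 25 (1997), 393--423.

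\bibitem{Ros} J. Rosi\'nski. Series representations of L\'evy processes from the perspective of point processes. In \emph{L\'evy Processes: Theory and Applications}, 401--415. Birkh\"auser, 2001.

\end{thebibliography}

\end{document}
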